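# Motion Planning for Multiple Unit-Ball Robots in $\mathbb{R}^d$ with Minimal Revolving Areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study motion planning for $m$ labeled unit balls among polyhedral obstacles in $\mathbb{R}^d$, for any fixed $d\ge 2$. Solomon and Halperin gave a complete algorithm for instances in which every start and target position has a *revolving area*, a ball of radius 2 that avoids the obstacles and all the other positions. We show that under this assumption the total length of the paths can be kept within a constant factor of that of the single-robot paths, in every dimension. Our algorithm remains complete when revolving areas are allowed to meet other robots. If the positions are at distance at least $2+\sqrt3$ from the obstacles, then no separation at all is needed, not even between start and target positions. Finally, we prove that the radius 2 is a sharp computational threshold: with any smaller radius the problem is PSPACE-complete, however far apart the positions are.

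## 1 Introduction

In multi-robot motion planning we seek paths that lead several robots from their start positions to their targets, so that no robot hits an obstacle or another robot. We consider the *labeled* problem, in which every robot has its own target.

Efficient algorithms for many robots rely on free room around the start and target positions. Two parameters measure this room. The *clearance* of an instance is the least distance from a start or target position to an obstacle. Its *separation* is the least distance between two distinct such positions.

### 1.1 Previous Work

The general problem is PSPACE-hard [9], even for unit discs in a polygon with holes [1]. For unlabeled discs in a simple polygon, sufficient separation makes it tractable [2,4].

Solomon and Halperin [12] introduced revolving areas for labeled unit balls in $\mathbb{R}^d$. Given single-robot paths of total length $L$, their algorithm produces paths of total length $O(L+I)$, where $I$ counts crossings with certain spheres. For shortest paths among obstacles of complexity $n$ in the plane, the bound is $O(L+nm+m^2)$, and it is tight for their algorithm. Agarwal, Geft, Halperin and Taylor [3] improved it to $O(L)$ in the plane.

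Farhana, Filtser and Goldshtein [6], in the revised version of their paper, showed that clearance 2 and separation 2 suffice for labeled discs in the plane, with approximation factor $O(m)$. For unlabeled discs with separation $2+\varepsilon$ they obtained the factor $O(\varepsilon^{-2})$. They observed that a labeled instance of clearance below 2 may have no solution. They left open, for unlabeled discs as well, what clearance suffices when start discs may overlap target discs.

### 1.2 Contribution

We prove three results, each for every fixed $d\ge2$.

First, we give a complete algorithm under a family of assumptions that ranges from the revolving areas of [12] to clearance 2 and separation 2 (Theorem 1). The total length is $O(L)$ under the assumption of [12], and also for clearance 2 and any fixed separation larger than 2. This removes the additive term of [12] in all dimensions. In the plane the two ends of the family are the results of [3] and [6]. The method also handles balls of different radii, a question raised in [12].

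Second, we dispense with separation. With clearance $2+\sqrt3$, a solution exists whenever each robot could reach its target on its own (Theorem 2). This gives a finite bound for the question of [6]. Clearance 2 suffices if the start positions are $2\sqrt2$ apart and so are the targets.

Third, we show that for every $\omega<2$ and every $\rho$, the problem is PSPACE-complete on instances of clearance at least $\omega$ and separation at least $\rho$ (Theorem 3). Together with Theorem 1, this classifies all pairs $(\omega,\rho)$ with $\rho\ge2$: the problem is polynomial if $\omega\ge2$ and PSPACE-complete otherwise.

**Remark** One case is not settled here. If start and target balls may overlap and the robots may touch, we prove only that the least sufficient clearance lies in $[2,2+\sqrt3]$. Also, our running times are polynomial, but we do not improve on those of [3,12].

## 2 Algorithmic Framework

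### 2.1 Preliminaries and Assumptions

Let $\mathcal W\subseteq\mathbb{R}^d$ be a polyhedral workspace and let $\mathcal O$ be its complement. The free space $\mathcal F$ consists of the points at distance at least 1 from $\mathcal O$. Robot $i$ has to move in $\mathcal F$ from $s_i$ to $t_i$, and the centers of the robots must always form a *packing*, that is, be pairwise at distance at least 2. The sets $S=\{s_i\}$ and $T=\{t_i\}$ are packings of size $m$. We call the points of $S\cup T$ *positions*. A start position may coincide with a target.

**Definition 1.** *Let $\lambda,\varepsilon\in[0,1]$. An instance has $(\lambda,\varepsilon)$-revolving areas if every position $z$ has a center $c_z$ at distance at least 2 from $\mathcal O$, such that $\|c_z-z\|\le\lambda$ and*
$$\|c_z-y\|\ge 2+\lambda+\varepsilon(1-\lambda)\quad\text{for every position } y\ne z. \tag{1}$$

The case $\lambda=\varepsilon=1$ is the assumption of [12]. The case $\lambda=0$ means clearance at least 2 and separation at least $2+\varepsilon$.

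By (1), both the positions and the centers form packings. The *core* $\mathcal C_z$ is the open unit ball about $c_z$. Thus the cores are pairwise disjoint, and their closures lie in $\mathcal F$.

### 2.2 Algorithm Overview

As in [12], one robot travels at a time, along a path that avoids the cores of the others, and the others give way by moving away from it. In our version the amount by which a robot gives way is a continuous function of its distance from the traveling robot. Hence nothing is paid for entering or leaving a revolving area.

### 2.3 Retraction

For $\theta\ge0$ and $p\ne x$ put $E_{x,\theta}(p):=p+\theta\frac{p-x}{\|p-x\|}$. The next lemma is the computation behind Lemma 3 of [12]. Radial motions of this kind are also used in [6].

**Lemma 1.** *The map $E_{x,\theta}$ does not decrease distances.*

*Proof.* Let $p,q$ be at distances $a,b$ from $x$, and let $\alpha$ be the angle between them at $x$. The map increases their squared distance by $2\theta(a+b+\theta)(1-\cos\alpha)\ge0$. ∎

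**Definition 2.** *Let $f(r):=1$ for $r\le4$ and $f(r):=\max\{0,1-\varepsilon(r-4)/4\}$ for $r>4$. For a position $z$, a point $x$ and $\tau\in[0,1]$, put*
$$\theta_z:=\tau f(\|x-c_z\|),\qquad h_z:=z+\theta_z(c_z-z).$$
*If $h_z\ne x$, the retraction point of $z$ is $p_z(x,\tau):=E_{x,\theta_z}(h_z)$.*

**Lemma 2.** *Retraction points have the following properties.*

(a) *$\|p_z-c_z\|\le1$. In particular, $p_z\in\mathcal F$.*

(b) *$\|p_y-p_z\|\ge2$ for $y\ne z$.*

(c) *If $\tau=1$ and $x\notin\mathcal C_z$, then $\|h_z-x\|\ge1$ and $\|p_z-x\|\ge2$.*

(d) *If $x=c_s$ for a position $s\ne z$, then $\|p_z-x\|\ge\|h_z-x\|\ge2$.*

*Proof.* (a) The distance is at most $(1-\theta_z)\lambda+\theta_z\le1$.

(b) By (a) we may assume that $\|c_y-c_z\|<4$. Say $\Delta:=\theta_z-\theta_y\ge0$. Then $\Delta\le\varepsilon$. Since $E_{x,\theta_z}=E_{x,\theta_y}\circ E_{x,\Delta}$, Lemma 1 and (1) give
$$\begin{aligned}\|p_y-p_z\|&\ge\|h_y-E_{x,\Delta}(h_z)\|\\&\ge\|y-c_z\|-\theta_y\lambda-(1-\theta_z)\lambda-\Delta\\&\ge2+(1-\lambda)(\varepsilon-\Delta)\ge2.\end{aligned}$$

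(c) If $\|x-c_z\|\le4$, then $h_z=c_z$ and $\|p_z-x\|=\|c_z-x\|+1$. Otherwise both points are at distance more than 3 from $x$.

(d) This follows from (1), as $\|h_z-z\|\le\lambda$. ∎

### 2.4 Constructing a New Path

Let $\gamma$ be a free path from a position $s$ to a position $t$, and let $Z$ be a set of other positions. Extend $\gamma$ by two segments to a path from $c_s$ to $c_t$. As in [12], whenever it enters a core $\mathcal C_z$ with $z\in Z$, replace the part up to its last exit from $\mathcal C_z$ by a shortest arc on $\partial\mathcal C_z$, and continue from there.

The resulting *guide path* is free and avoids all these cores. An arc is at most $\pi/2$ times as long as its chord, so the guide path has length at most $\frac\pi2(|\gamma|+2)$.

### 2.5 The Algorithm

Suppose that all robots stand on positions, one of them on $s$, and that $\gamma$ is a free path from $s$ to a position $t\neq s$. Take the guide path with respect to the occupied positions other than $s$ and $t$. We use two operations.

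***Move*** If $t$ is vacant, the robot on $s$ walks straight to $c_s$, which is safe by (1). Each other robot, standing on $z$, then follows $p_z(c_s,\tau)$ as $\tau$ grows from 0 to 1. Next the traveling robot follows the guide path, and while it is at $x$ the others are at $p_z(x,1)$. Finally the first two steps are reversed at $t$. By Lemma 2 there are no collisions. Notice that (1) is not needed for the pair $s,t$.

***Exchange*** If $t$ is occupied, we begin in the same way and stop at the first point $x=c_t+u$ of $\partial\mathcal C_t$. The robot of $t$ is then at $c_t-u$. We keep these two robots fixed and slide the point $x=c_t+\mu u$ from $\mu=1$ to $\mu=0$, the remaining robots following $p_z(x,1)$.

For $\mu>0$ we have $p_t(x,1)=c_t-u$, so by Lemma 2(b) the remaining robots avoid this point and one another. Moreover $\|p_z-x\|\ge3-\mu$: if $\|x-c_z\|\le4$ this distance is $\|c_z-x\|+1$, and otherwise it exceeds 3. So they avoid the robot at $c_t+u$ as well.

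At $\mu=0$ the remaining robots are at distance at least 3 from $c_t$. The two robots make a half turn about $c_t$, and we run the preceding motion backwards. This exchanges them.

***The Plan*** Let $\gamma_i$ be a free path from $s_i$ to $t_i$. The arcs $s_i\to t_i$ with $s_i\ne t_i$ form disjoint directed paths and cycles. We handle a path by moves, starting from its last arc. We handle a cycle $z_1\to\dots\to z_k\to z_1$ by the exchanges $(z_{k-1},z_k),\dots,(z_1,z_2)$, in this order. Each $\gamma_i$ is used at most once.

## 3 General Analysis

**Theorem 1.** *Fix $d\ge2$, and consider an instance with $(\lambda,\varepsilon)$-revolving areas. A solution exists if and only if $s_i$ and $t_i$ lie in the same component of $\mathcal F$ for every $i$, and one can then be found in polynomial time. Given free single-robot paths of total length $L$, the algorithm produces a solution of total length $O(\kappa L)$, where $\kappa=\min\{m,\varepsilon^{-d}\}$ (and $\kappa=m$ if $\varepsilon=0$). The implied constant depends only on $d$.*

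*Proof.* The condition is necessary, and Section 2.5 shows that it is sufficient.

A robot gives way only while $\theta_z>0$. The centers form a packing, so at any time this holds for $O(\kappa)$ robots. Throughout each operation we have $\|h_z-x\|\ge1$, so the speed of $p_z$ is at most a constant times the speed of $(x,\tau)$. Hence an operation along $\gamma_i$ costs $O(\kappa(|\gamma_i|+1))$. This is $O(\kappa|\gamma_i|)$, because $|\gamma_i|\ge2$. Summing over $i$ gives the bound.

In fixed dimension, the centers and the paths $\gamma_i$ can be found in polynomial time by semi-algebraic methods [11]. The guide paths are obtained by intersecting these paths with $O(m)$ spheres. All other motions are explicit piecewise algebraic functions of the guide paths. ∎

With shortest initial paths, $L$ is a lower bound on the optimum. So for fixed $\varepsilon>0$, any constant-factor approximation for one robot yields one for $m$ robots.

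The same motion handles the extension proposed in [12, Section 8].

**Proposition 1.** *Let robot $j$ have radius $r_j$, and put $R_j:=\max_{i\ne j}r_i$. Suppose that each of its two placements lies in an open ball of radius $r_j+R_j$ that avoids the obstacles and the other $2m-1$ placements. Then a solution exists whenever each robot can reach its target on its own.*

*Proof.* Let $z$ and $y$ be positions of robots $j\ne k$, and move them linearly to the centers $c_z,c_y$ of their balls. At time $\tau$ their distance is at least
$$\|z-c_y\|-\tau R_j-(1-\tau)R_k\ge r_j+r_k+\tau(R_k-R_j).$$
The same holds with $j$ and $k$ interchanged, so the distance is at least $r_j+r_k$. We may therefore replace all positions by their centers.

In the turn of robot $i$, route it around the disjoint balls of radius $r_j$ about the occupied centers $c$. Their boundaries are free for it, as $r_i\le R_j$. Push the other robots gradually to $E_{x,r_i}(c)$, where $x$ is the location of robot $i$, and release them at the end. They stay in their balls, avoid robot $i$, and avoid one another by Lemma 1. ∎

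## 4 The Case of Overlapping Start and Target Positions

We now assume nothing about the distances between $S$ and $T$. We first treat short displacements.

**Lemma 3.** *Let $\{p_i\}$ and $\{q_i\}$ be packings of $m$ points at distance at least $2+\sqrt3$ from $\mathcal O$, with $\|p_i-q_i\|<2$ for all $i$. Then the robots can be moved from the $p_i$ to the $q_i$.*

*Proof.* Number the robots by nondecreasing first coordinate of $p_i$. Let $v:=(\sqrt3,0,\dots,0)$ and
$$X_k:=\{q_j-v: j\le k\}\cup\{p_l+v: l>k\},\qquad 0\le k\le m.$$
For $j<l$ we have $\|p_l-p_j+2v\|^2\ge4+12$. Hence
$$\|(p_l+v)-(q_j-v)\|\ge4-\|q_j-p_j\|>2.$$
So each $X_k$ is a packing at distance at least 2 from $\mathcal O$.

A translation brings the robots to $X_0$. A move with $\lambda=\varepsilon=0$, along the free polygonal path $p_k+v,\,p_k,\,q_k,\,q_k-v$, turns $X_{k-1}$ into $X_k$. A final translation completes the motion. ∎

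**Theorem 2.** *Suppose that one of the following holds.*

(a) *The clearance is at least $2+\sqrt3$.*

(b) *The clearance is at least 2, any two start positions are at least $2\sqrt2$ apart, and so are any two targets.*

*Then a solution exists if and only if $s_i$ and $t_i$ lie in the same component of $\mathcal F$ for every $i$, and one can then be found in polynomial time.*

*Proof.* Form the bipartite graph on the disjoint union of $S$ and $T$, joining $s$ to $t$ if $\|s-t\|<2$. Every edge is a free segment. Compute a maximum independent set $I$. It is a packing.

Every $X\subseteq S\setminus I$ has at least $|X|$ neighbors in $I$, for otherwise replacing these neighbors by $X$ would enlarge $I$. By Hall's theorem, $S\setminus I$ can be matched into $I\cap T$. Let $s_i'$ be the partner of $s_i$, and put $s_i':=s_i$ if $s_i\in I$. Define $t_i'\in I$ symmetrically.

Theorem 1 with $\lambda=\varepsilon=0$ takes the robots from the $s_i'$ to the $t_i'$. By symmetry it remains to move them from the $s_i$ to the $s_i'$. In case (a) we use Lemma 3.

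In case (b) we move all robots linearly and simultaneously. (The constant $2\sqrt2$ plays the same role in [13].) For $a:=s_i-s_j$ and $b:=s_i'-s_j'$, the squared distance at time $\tau$ is
$$(1-\tau)\|a\|^2+\tau\|b\|^2-\tau(1-\tau)\|a-b\|^2.$$
If both robots move, then $\|a\|^2,\|b\|^2\ge8$ and $\|a-b\|<4$. Otherwise $\|a\|^2\ge8$, $\|b\|^2\ge4$ and $\|a-b\|<2$. In either case the expression is at least 4. ∎

## 5 Planning with Smaller Revolving Areas is PSPACE-Hard

In earlier reductions such as [1], the robots start inside the gadgets. Here they must start far apart, so the gadgets are initially empty. We line up the robots in a dead end that is too narrow for passing, and ask for the last two to be exchanged. This forces all the others into the gadgets, where they fit only by satisfying a formula. The use of reversible wires follows constraint logic [8].

### 5.1 A Reconfiguration Problem for Formulas

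A *walk* is a sequence of satisfying assignments of a formula, consecutive ones differing in one variable. It is PSPACE-complete to decide whether two given satisfying assignments $\alpha,\beta$ of a 3-CNF formula are joined by a walk [7].

A formula with two distinguished variables $a,b$ is *linked* if some walk leads from an assignment with $a$ true to one with $b$ true.

Suppose also that the literals of each clause are linearly ordered. A *state* is an assignment together with a pointer, in each clause, to a true literal. A *step* flips a variable on which no pointer rests, or moves a pointer to an adjacent true literal. The formula is *strongly linked* if steps lead from a state with $a$ true to one with $b$ true.

**Lemma 4.** *It is PSPACE-hard to distinguish strongly linked CNF formulas from formulas that are not linked. This holds even if the incidence graph is connected and, together with an extra vertex adjacent to $a$ and $b$, is planar of maximum degree 3.*

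*Proof.* Start from the problem of [7], with distinct variables in each clause. Add new variables $a,b$, the clauses $\neg a\lor\ell$ for all literals $\ell$ true under $\alpha$, and the clauses $\neg b\lor\ell$ for all literals true under $\beta$. The result is linked exactly if $\alpha$ and $\beta$ are joined by a walk.

*Naming.* Consider constraints built from literals by $\land$ and $\lor$, in each of which every variable has only one sign. To *name* a subformula $g$ is to replace some of its occurrences by a new variable $w$ and to add the constraint $\neg w\lor g$. This does not affect whether the formula is linked. Indeed, walks of the new formula project to walks of the old one. Conversely, a walk lifts by keeping $w=g$, where $w$ is switched off just before $g$ becomes false and on just after $g$ becomes true. The intermediate assignments are satisfying because of the sign condition.

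By repeatedly naming two equal literals we reduce all degrees to at most 3. Draw the graph on a polynomial grid, with the extra vertex lowest and its edges uncrossed. Naming a single literal subdivides an edge. So we may assume that each crossing is between two clauses $p_1\lor p_3$ and $p_2\lor p_4$, on four variables of degree 2 that are private to this crossing.

*Crossings.* The conjunction of these two clauses equals $\bigvee_i(p_i\land p_{i+1})$, with indices modulo 4. Name the four conjunctions $q_1,\dots,q_4$, and then name $q_1\lor q_2$. This gives the clauses
$$\neg q_i\lor p_i,\qquad\neg q_i\lor p_{i+1},\qquad\neg w\lor q_1\lor q_2,\qquad w\lor q_3\lor q_4,$$
which can be drawn without crossings and with degrees at most 3. This is a variant of Lichtenstein's crossover [10].

*Pointers.* A walk can be followed by pointers that may jump between any two true literals. It remains to simulate such jumps in a clause $p\lor q\lor r$. Name $p$ first, so that its variable has degree 2. Then replace the clause by the ordered clauses $(p,w,r)$ and $(q,\neg w,p)$, with a new variable $w$. These imply the old clause, and planarity and the degree bound are preserved.

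Represent a pointer at $p$ or $r$ by the pair of pointers $(p,\neg w)$ or $(r,\neg w)$, and a pointer at $q$ by $(w,q)$.

- To jump from $p$ to $r$, move the second pointer to $p$, set $w$ true, move the first pointer through $w$ to $r$, set $w$ false, and return the second pointer.
- To jump to $q$, move the second pointer to $q$, set $w$ true, and move the first pointer to $w$.

The other jumps are the reverses of these. ∎

### 5.2 Construction of the Workspace

We work in the plane first. Put $\eta:=10^{-3}$ and $\psi(t):=2-\sqrt{4-t^2}$. For $|t|\le1$ we have $t^2/4\le\psi(t)\le0.27t^2$.

A *bar* of capacity $N$ and slack $\sigma$ is a horizontal segment with abscissae from $\xi$ to $\xi+2(N-1)+\sigma$. A *connector* of capacity $k$ and deficit $\delta$ is a vertical segment of length $2k+2-\delta$. A connector ends on a bar at a *junction*, whose abscissa is $\xi+2j+o$ for an integer $j$ and a *label* $o\in[0,\sigma]$. We realize the graph of Lemma 4 as follows.

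- **Variables.** A variable is a bar of slack $\eta$. Its positive occurrences are junctions of label 0, and they lie to the left of its negative occurrences, which have label $\eta$. The edge to the extra vertex counts as positive.
- **Clauses.** A clause with $l$ literals is a bar of slack $(l-1)\eta$. Its literals are junctions of labels $0,\eta,\dots$ from left to right, in the order of the clause or its reverse.
- **Wires.** An edge is a rectilinear path that leaves both its ends upwards. Its vertical pieces are connectors of deficit in $[\eta^2/5,\eta^2/4]$. Its horizontal pieces are bars, called *relays*, of slack $\sigma\in[\eta,1.1\eta]$. The junctions of a relay are its endpoints, with labels 0 and $\sigma$.
- **Bypasses.** Below each variable or clause bar lies a bar of slack 0. It is attached by connectors of deficit 0 with labels 0, one between any two consecutive wire junctions and one beyond each outermost wire junction. Thus a bar has at most 7 junctions.
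- **Entrance.** The extra vertex is the segment $[-2,2]\times\{0\}$, which we do not call a bar. The wires of $a$ and $b$ end at its *doors* $(\pm6/5,0)$, and their first relays turn away from each other. A vertical *shaft* descends from the origin.

The required orders of junctions are compatible with any cyclic order of three edges. The required lengths can be achieved by drawing every wire with $10^9$ bends on a coarse grid. Indeed, the admissible lengths modulo 2 of the horizontal pieces of a wire have signed sums covering all residues, and the same holds for its vertical pieces. So it suffices to shift each piece by less than 2. Except at the two door connectors, we keep distinct junctions and non-incident segments at least 8 apart.

Let $\mathcal W$ be the Minkowski sum of all these segments with $[-1,1]^2$, together with a long rectangular *garage* of width $2\omega'$ below the shaft. Here $\omega'$ is rational and $\max\{\omega,1\}<\omega'<2$.

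Let $m$ be the sum of the capacities of all bars and connectors, plus 2. All positions lie on the axis of the garage, at least $\rho$ apart and at least 2 from its ends. From bottom to top, the start positions are in the order $1,2,3,\dots,m$. The targets lie below them, in the order $2,1,3,\dots,m$. The construction has polynomial size.

Outside the garage, $\mathcal F$ consists of the segments and of a *mouth* at each junction, at each door and at the top of the shaft. In terms of the horizontal offset $u$ and the height $h$ towards the vertical segment, a mouth is
$$\{|u|<1,\ 0<h\le1,\ (1-|u|)^2+(1-h)^2\ge1\},$$
cut off where the horizontal segment ends. It holds at most one robot. Its *apex* is the point $(u,h)=(0,1)$.

Let $Z$ be the part of $\mathcal F$ that consists of the garage, the shaft, and the points with $|x|<1/5$ of the entrance and its mouths. It is relatively open, and its boundary is $\{\pm1/5\}\times[-2/5,0]$. We partition $\mathcal F\setminus Z$ into *zones*.

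- The zone of a connector consists of its points at distance more than 1 from both ends. It holds at most $k$ robots.
- The zone of a bar consists of the bar and its mouths.
- What remains are two *pockets*. The left one lies in the convex hull of $(-2,0)$, $(-2,\frac1{10})$, $(-\frac65,1)$, $(-\frac15,0)$ and $(-\frac15,-\frac25)$, whose diameter is less than 2. The right one is its mirror image. So each holds at most one robot.

### 5.3 Full Configurations

Number the robots in the zone of a bar from left to right, starting with 0. The *phase* of the $j$th robot, at abscissa $x_j$, is $\varphi_j:=x_j-\xi-2j$.

**Lemma 5.** *The zone of a bar of capacity $N$ holds at most $N$ robots. If it holds $N$, then all phases lie in $(-0.9,\sigma+0.9)$.*

*Proof.* From one robot to the next, the phase drops by at most $\psi(h)$, where $h\le1$ is the larger of their heights. So it drops at most 14 times, each time by less than $0.27$.

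Suppose that $j$ is the first index with $\varphi_j\le-0.9$. As $\varphi_0\ge0$, there is a last $i<j$ with $\varphi_i\ge-1/2$. The robots $i+1,\dots,j$ have phases in $(-1.17,-1/2)$. Their horizontal distance from every junction therefore exceeds $1/2$, and their heights are less than $0.14$. Hence
$$\varphi_j>-0.5-0.27-14\,\psi(0.14)>-0.9,$$
a contradiction. So all phases exceed $-0.9$, and there is no room for a robot of index $N$. The upper bound follows by reflection. ∎

Call a configuration *full* if no robot is in $Z$. By the choice of $m$, every zone is then filled to capacity. No robot is at an apex, since the $k$ robots of the connector would not fit in its zone. Consequently, no robot changes its zone during a motion through full configurations.

In a full configuration, the junction at $\xi+2j+o$ has its own robot, the $j$th one of the bar, with *offset* $u=\varphi_j-o$. By Lemma 5 we have $|u|<0.91$, and no other robot can be in the mouth. If this robot has height $h$, then the robots of the connector are at distance at least $h+2-\psi(u)$ from the bar. Applying this at both ends of a connector gives
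$$h+h'+\delta\le\psi(u)+\psi(u'). \tag{2}$$
A door is *covered* if the robot of its pocket has the same abscissa as the door. In this case (2) also holds for the door's connector, with $u'=0$.

Call a junction *far* if $|u|>0.6\eta$, and *near* otherwise. A literal is *asserted* if one of its junctions on the variable bar is far.

**Lemma 6.** *In a full configuration, every clause contains an asserted literal, and no variable is asserted with both signs. If the door of $a$ or $b$ is covered, then that variable is asserted positively.*

*Proof.* The *loss* $E$ of a bar is the sum of $2\psi(h)$ over its junctions. Then $\varphi_j\ge\varphi_i-E$ for $i<j$, and all phases lie in $[-E,\sigma+E]$. So all offsets satisfy $|u|\le2\eta+E$.

Call the first relay of an uncovered door *bad*. Suppose that a bar is not bad, and that all offsets on it and on the adjacent bars are at most $X\le1$ in absolute value. By (2) its heights are at most $2\psi(X)$, so
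$$E\le14\,\psi(2\psi(X))\le1.11X^4.$$
Start with $X=0.91$ and iterate. The offsets on bars at least 1, 2 and 3 connectors away from every bad bar are at most $0.77$, $0.4$ and $0.04$, respectively. Bars at least 4 connectors away have $E<\eta/10$. This includes all bars except a few relays on the wires of uncovered doors. For bars with $E<\eta/10$ we have three facts.

1. *A connector of a wire has a far end.* Otherwise the right side of (2) is at most $0.54\cdot0.36\eta^2<\delta$.
2. *A clause bar or a relay has a near wire junction.* Suppose not. The leftmost offset is at least $-E$, so it exceeds $0.6\eta$. The next label is larger by at most $1.1\eta$, so the next offset exceeds $-0.6\eta$, and therefore exceeds $0.6\eta$. Continuing in this way contradicts the fact that the rightmost offset is at most $E$.
3. *A variable bar has no far junctions of both signs.* The phase would exceed $0.6\eta$ at the positive junction and be less than $0.4\eta$ at the negative junction to its right.

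Start at a near junction of a clause, or at a covered door, and apply facts 1 and 2 alternately along the wire. Its junction on the variable bar is far. Together with fact 3, this proves the lemma. ∎

### 5.4 Hardness Proof

**Lemma 7.** *If the instance has a solution, then the formula is linked.*

*Proof.* Call a time *good* if robot 1 is in $Z$ and is the lowest robot there. The initial time is good and the final time is not. Two robots in $Z$ are never level, since horizontal sections of $Z$ have diameter less than 2. A robot on $\partial Z$ excludes all others from the part of $\overline Z$ at height at least $-2/5$. Hence goodness persists as long as robot 1 stays in $Z$.

Let $\tau_1$ be the supremum of the good times. At that time robot 1 is on $\partial Z$ and no other robot is in $\overline Z$. Let $\tau_2$ be the next time at which another robot reaches $\overline Z$. Robot 1 cannot be in $Z$ in between, since that would be a good time. So all configurations in $[\tau_1,\tau_2]$ are full.

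Say that robot 1 occupies the left pocket. At time $\tau_1$ its abscissa is $-1/5$. Every point of the right pocket with abscissa at most $6/5$ is then within distance $\frac75\sqrt2<2$ of it. So the robot of the right pocket has abscissa larger than $6/5$ at time $\tau_1$, and abscissa $1/5$ at time $\tau_2$. Therefore it covers its door at some time. Symmetrically, robot 1 covers the other door at some time.

For $\tau\in[\tau_1,\tau_2]$, let $Q_\tau$ be the set of assignments that make all asserted literals true. By Lemma 6 it is a nonempty subcube of satisfying assignments. Being far is an open condition, so $Q_{\tau'}\subseteq Q_\tau$ for all $\tau'$ close to $\tau$. By compactness, any two assignments in these subcubes are joined by a walk. At the two covering times, the subcubes force $a$ and $b$, respectively, to be true. ∎

**Lemma 8.** *If the formula is strongly linked, then the instance has a solution.*

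*Proof.* We realize states by configurations, simulate steps, and show how to load the robots.

*States.* In each bar we place all robots on the segment, with a common phase. A variable bar has phase $\eta$ if the variable is true and 0 otherwise. The phase of a clause bar is the label of its pointer. A pocket is empty or has its robot at $(\pm2,0)$.

The robots of a connector are spaced 2 apart, at distance $2-\delta$ from one end, towards which the connector is *directed*, and at distance 2 from the other. Call a junction or door *clear* if it has no robot at offset less than $\eta$ in absolute value. Since $\psi(\eta)\ge\delta$, a connector may be directed towards a clear end.

Every wire has a clear end: its variable end if a pointer rests on its literal, and its other end otherwise. We direct all its connectors towards this end. We choose the phase of each relay so that the junction towards which a connector is directed is clear.

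*Steps.* If both ends of a wire are clear, then it can be reversed. Starting at the end towards which it is to be directed, we alternately slide a connector and shift the next relay.

To flip a variable, we direct its wires away from it and shift its bar. To move a pointer, we direct the two wires involved towards their variables and shift the clause bar. A third wire junction stays clear during this shift.

When $a$ is true, its wire can be directed away from its door. A robot can then pass under the door, between the shaft and the pocket. The same holds for $b$.

*Unloading.* Take a realized state with empty pockets. We remove its robots to the garage one at a time, through the part already emptied. A robot turns each corner along the unit circle about the reflex vertex of $\mathcal W$. It does not hit a robot on the opposite arm at distance at least $1.9$ from the junction, since $\sqrt{2.9^2+1}-1>2$.

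We begin with the door connectors. Whenever the robot of a junction has left, we empty the junction's connector next. So no route passes the end of an occupied connector.

The robot of a junction can leave in two ways.

- It can leave through an empty connector, by rising $1/2$ and then moving sideways by $|u|\le2\eta$.
- It can leave along the bar towards an emptied side, provided that it is not on the other side of the junction or that the connector has deficit 0.

A relay can be emptied from either end, since the robot of its last junction is not beyond that junction. In a variable or clause bar, we proceed from the junction of entry to a bypass junction. We then empty the bypass and, through it, all parts of the bar between and beyond the wire junctions. The remaining junction robots now have both sides empty, so they can leave too. The graph is connected, so all robots are removed.

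*The solution.* Let $A$ and $B$ be states joined by steps, with $a$ true in $A$ and $b$ true in $B$. Reverse the unloading to bring robots $3,\dots,m$ into state $A$. Then proceed as follows.

1. Pass to $B$ and put robot 2 in the pocket of $b$.
2. Pass to $A$ and put robot 1 in the pocket of $a$.
3. Pass to $B$ and return robot 2 to the garage.
4. Pass to $A$ and return robot 1.

After unloading, the order in the garage is $2,1,3,\dots,m$, and the robots slide down to their targets. ∎

**Theorem 3.** *Fix $d\ge2$, $\omega<2$ and $\rho$. Deciding whether an instance for labeled unit balls in a polyhedral workspace in $\mathbb{R}^d$ has a solution is PSPACE-complete, even if its clearance is at least $\omega$ and its separation is at least $\rho$.*

*Proof.* The problem is in PSPACE by [5]. For $d=2$, hardness follows from Lemmas 4, 7 and 8.

For $d>2$, multiply the workspace outside the garage by $[-1,1]^{d-2}$, which confines the centers there to the original plane. As the cross-section of the garage, take a rational polytope that contains the ball of radius $\max\{\omega,1\}$ and lies in the ball of radius $\omega'$. Horizontal sections of $Z$ still have diameter less than 2, so the proofs apply unchanged. ∎

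For $\rho\ge4$, the balls of radius $\omega$ about the positions are disjoint from one another and from the obstacles. So the problem is hard even with pairwise disjoint, concentric revolving areas of any radius below 2.

## 6 Conclusions and Further Research

As long as the start and target balls do not overlap, the complexity of the labeled problem is governed by the clearance alone, and it changes at exactly 2.

The main remaining question is whether clearance 2 also suffices when they overlap arbitrarily. Our bound $2+\sqrt3$ spends $\sqrt3$ on the translation in Lemma 3, in addition to the room needed for retraction. We also do not know the optimal dependence on $\varepsilon$ in Theorem 1. Our hardness construction has holes, and the case of a simple polygon with clearance just below 2 is not covered by it.
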